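\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\sss}{\mathcal{S}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\complex}{\mathbb{C}}
\newcommand{\field}{\mathbb{F}}
\newcommand{\ddd}{\mathbb{D}}
\newcommand{\an}{\mathfrak{A}}
\newcommand{\zzz}{\mathcal{Z}}
\newcommand{\bbb}{\mathcal{B}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\newenvironment{pf}{\noindent {\em Proof}.\ \ }{\hspace*{\fill}\rule{.5ex}{1.4ex}\,\medskip}

\title{The full range of the structure theorem for P\'olya-Schur problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A polynomial is stable with respect to a set $\Omega\subset\complex$ if it does not vanish on $\Omega$. Gibson and Lamoureux showed that, for bounded $\Omega$, a linear map taking stable polynomials to stable analytic functions either has rank at most one or is a product-composition operator. We determine all sets $\Omega$ for which this structure theorem holds. It holds if and only if $\Omega$ contains no half-plane and the logarithms of the moduli of the points outside $\Omega$ form an additive basis of the half-line, up to bounded error. No regularity of $\Omega$ or continuity of the map is assumed. As a consequence, for every set that is not dense in the plane, we answer the question of Gibson and Lamoureux as to when all stability preserving operators on polynomials have one of these two forms. We also obtain a sharp theorem of Gleason-Kahane-\.Zelazko type for polynomials.
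\end{abstract}

\section{Introduction\label{sec-introduction}}

Given $\Omega\subset\complex$, call a function $\Omega$-stable if it vanishes nowhere on $\Omega$. Write $\sss(\Omega)$ for the set consisting of $0$ and the $\Omega$-stable polynomials, and $\mathscr{S}(\Omega)$ for the semigroup of linear maps $A:\complex[z]\rightarrow\complex[z]$ with $A(\sss(\Omega))\subset\sss(\Omega)$.

The problem of describing $\mathscr{S}(\Omega)$ originates with P\'olya and Schur \cite{PoSc}. Borcea and Br\"and\'en \cite{BoBr} solved it when the zeros are confined to a closed circular domain or its boundary. Zeros in a strip were treated by Br\"and\'en and Chasse \cite{BrCh}, and zeros in an interval, for real operators, by Br\"and\'en \cite{Br}. Gibson and Lamoureux \cite{GiLa} found that for bounded $\Omega$ with non-empty interior there are only the obvious preservers, namely operators of rank at most one and product-composition operators
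\[
M_\psi C_\varphi:p\mapsto\psi\cdot(p\circ\varphi).
\]
They deduced this from a structure theorem for maps with values in analytic functions, and asked for which regions the same description is valid \cite[\S4]{GiLa}.

Related results have since been obtained from the viewpoint of the Gleason-Kahane-\.Zelazko theorem, by Mashreghi and Ransford \cite{MaRa} and Sampat \cite{Sa} among others. The closest to our setting is due to Jaikishan, Lata and Singh \cite{JLS}: a functional on $\complex[z]$ that is non-zero on $(z-k)^n$ for all $n\geq0$ and all $k$ outside a disk is a multiple of a point evaluation. In these works the growth of the moments $A(z^n)$ is controlled from the outset, by the boundedness of the zero-free set or by an ambient function space. For unbounded $\Omega$ no such control is given.

The objective of the present paper is to find the exact range of validity of the structure theorem. For $\Omega\subset\complex$ put
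\[
\Lambda=\{0\}\cup\bigl\{\log|k|\;:\;k\in\complex\setminus\Omega,\ |k|\geq1\bigr\},
\]
and let $n\Lambda$ be the set of sums of $n$ elements of $\Lambda$, repetitions allowed. We say that $\Omega$ is \emph{enclosed} if
\begin{itemize}
\item[(E1)] $\Omega$ contains no half-plane; and
\item[(E2)] $\sup_{x\geq0}\dist(x,n\Lambda)<\infty$ for some $n\geq1$.
\end{itemize}
Let $\an(U)$ denote the space of analytic functions on an open set $U$, and let $\ddd$ be the open unit disk. For $\Omega\subset\ddd$, let $\sss_\an(\Omega)$ consist of $0$ and the $\Omega$-stable members of $\an(\ddd)$.

\begin{thm}[Structure Theorem]\label{thm-Structure}
Let $\Omega_1\subset\complex$ be an arbitrary set, and let $\Omega_2\subset\ddd$ be non-empty, open and connected. If $\Omega_1$ is enclosed, the linear maps $A:\complex[z]\rightarrow\an(\ddd)$ satisfying
\begin{equation}\label{preserve}
A(\sss(\Omega_1))\subset\sss_\an(\Omega_2)
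\end{equation}
are precisely the following:
\begin{enumerate}
\item $Af=\nu(f)\psi$, where $\nu$ is a linear functional and $\psi\in\sss_\an(\Omega_2)$;
\item $A=M_\psi C_\varphi$, where $\psi\in\sss_\an(\Omega_2)$, and $\varphi\in\an(\ddd)$ is non-constant with $\varphi(\Omega_2)\subset\Omega_1$.
\end{enumerate}
If $\Omega_1$ is not enclosed, then (\ref{preserve}) holds for some map of rank exactly two, which is of neither form.
\end{thm}

The structure theorem of \cite{GiLa} is the case $\Omega_1=\ddd$. Every subset of a strip, or of a sector of opening less than $\pi$, is enclosed. A simply connected domain is enclosed exactly when it contains no half-plane, since its complement, if non-empty, meets all large circles about the origin. An enclosed set can also be nearly the whole plane. The complement of $\{(2i)^j:j\geq0\}$ is enclosed, and so, by the four squares theorem, is the complement of $\{i^j2^{j^2}:j\geq0\}$. By contrast, the complement of $\{i^j2^{2^j}:j\geq0\}$ satisfies (E1) but not (E2), and the structure theorem fails for it.

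In \S\ref{sec-general} we apply Theorem~\ref{thm-Structure} to operators on polynomials, and answer the question of \cite{GiLa} for all sets that are not dense in $\complex$ (Theorem~\ref{thm-Self}). In \S\ref{sec-functionals} we apply it to linear functionals. Theorem~\ref{thm-Structure} is proved in \S\ref{sec-proof}, and \S\ref{sec-conclusions} discusses what remains open for dense sets.

\section{Applications of the structure theorem\label{sec-applications}}

A non-zero operator $M_\psi C_\varphi$ with non-constant $\varphi$ has infinite rank. Theorem~\ref{thm-Structure} therefore has the following consequence, which serves in both applications.

\begin{lem}\label{lem-pencil}
Let $\Omega$ be enclosed, $\Delta$ an open disk, and $\nu\neq0$ a linear functional on $\complex[z]$. Suppose that for each $p\in\sss(\Omega)$ the function $t\mapsto\nu((z-t)p)$ is zero-free or identically zero on $\Delta$. Then $\nu$ is a multiple of a point evaluation.
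\end{lem}

\begin{pf}
The map $(Ap)(t)=\nu(zp)-t\nu(p)$ has rank at most two. By Theorem~\ref{thm-Structure}, transferred from $\ddd$ to $\Delta$, it has rank at most one. Thus $\nu(zp)=c\nu(p)$ for some $c$ and all $p$, whence $\nu(p)=\nu(1)p(c)$.
\end{pf}

\subsection{General P\'olya-Schur problems\label{sec-general}}

The next lemma allows us to treat target sets without interior.

\begin{lem}\label{lem-two}
Let $\Omega$ be enclosed and not dense in $\complex$. If linearly independent functionals $\nu_0,\nu_1$ vanish at the same members of $\sss(\Omega)$, then each is a multiple of a point evaluation.
\end{lem}

\begin{pf}
We first note that independent functionals $\mu_0,\mu_1$ cannot satisfy
\begin{equation}\label{det}
\mu_0(f)\mu_1(zf)=\mu_1(f)\mu_0(zf)
\end{equation}
for all $f$. Indeed, $\mu_1$ is non-zero on $\ker\mu_0$, so (\ref{det}) would force $f\mapsto\mu_0(zf)$ to vanish on $\ker\mu_0$. Then $\mu_0(zf)=c\mu_0(f)$ for some $c$, and (\ref{det}) gives $\mu_1(zf)=c\mu_1(f)$. Both functionals would be multiples of evaluation at $c$.

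The functionals in the span of $\nu_0,\nu_1$ that annihilate a non-zero ideal form a subspace, so they all annihilate one ideal $p_0\complex[z]$ with $p_0\neq0$. Adjoin the zeros of $p_0$ to $\Omega$; this preserves the hypotheses. Each non-zero $p\in\sss(\Omega)$ is now coprime to $p_0$, so the functionals $\mu_j(f)=\nu_j(pf)$, $j=0,1$, are independent.

Choose an open disk $\Delta$ disjoint from $\Omega$, and suppose that the hypothesis of Lemma~\ref{lem-pencil} fails for $\nu_0$. Then some $p\in\sss(\Omega)$ has $\nu_0(p)\neq0$ and $\nu_0(zp)/\nu_0(p)\in\Delta$. For each $n$ the same is true of $pf$, where $f=\prod_{j=1}^n(1-z/k_j)$ and the $k_j\notin\Omega$ are sufficiently large. Thus $\nu_0$, and with it $\nu_1$, vanishes at $(z-t)pf$ for some $t\in\Delta$. This gives (\ref{det}) for such $f$. Both sides are polynomials in the numbers $1/k_j$, each of which ranges over an infinite set. So (\ref{det}) holds whenever $f(0)=1$, and hence for all $f$, a contradiction. Lemma~\ref{lem-pencil} therefore applies to $\nu_0$, and by symmetry to $\nu_1$.
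\end{pf}

\begin{thm}\label{thm-General}
Let $\Omega_1,\Omega_2\subset\complex$, with $\Omega_1$ enclosed. Suppose either that $\Omega_2$ has non-empty interior, or that $\Omega_2$ is infinite and $\Omega_1$ is not dense. Then the linear maps $A:\complex[z]\rightarrow\complex[z]$ with $A(\sss(\Omega_1))\subset\sss(\Omega_2)$ are precisely the following:
\begin{enumerate}
\item $Af=\nu(f)\psi$, where $\nu$ is a linear functional and $\psi\in\sss(\Omega_2)$;
\item $A=M_\psi C_\varphi$, where $\psi\in\sss(\Omega_2)$, and $\varphi$ is a non-constant polynomial with $\varphi(\Omega_2)\subset\Omega_1$.
\end{enumerate}
\end{thm}

\begin{pf}
The listed maps clearly preserve stability. Since $\sss(\Omega_1)$ spans $\complex[z]$, a preserver of rank at most one has the first form. Let $A$ have rank at least two. We claim that $\psi=A1\neq0$ and that, with $\varphi=Az/\psi$, the identities $Az^n=\psi\varphi^n$ hold on an infinite set.

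If $\Omega_2$ contains a disk, this follows from Theorem~\ref{thm-Structure}. In the other case consider the functionals $p\mapsto(Ap)(t)$ for $t\in\Omega_2$. They vanish at the same members of $\sss(\Omega_1)$. Since $\Omega_2$ is infinite, they span a space of dimension at least two. So none is zero, each is independent of some other, and Lemma~\ref{lem-two} gives the claim.

The identities then hold between rational functions. As every $\psi\varphi^n$ is a polynomial, so is $\varphi$, and $\varphi$ is non-constant because of the rank. Finally, $\psi$ and $A(z-k)=\psi(\varphi-k)$ are non-zero members of $\sss(\Omega_2)$ for each $k\notin\Omega_1$. Hence $\varphi(\Omega_2)\subset\Omega_1$.
\end{pf}

\begin{thm}\label{thm-Self}
Suppose that $\Omega$ is not dense in $\complex$. Then $\mathscr{S}(\Omega)$ contains only operators of rank at most one and product-composition operators if and only if $\Omega$ is infinite and enclosed.
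\end{thm}

\begin{pf}
Sufficiency follows from Theorem~\ref{thm-General}. If $\Omega$ is empty, every operator preserves stability. If $\Omega$ is finite and $a\in\Omega$, then
\[
Ap=p(a)+p'(a)\prod_{y\in\Omega}(z-y)
\]
is a preserver of rank two. If $\Omega$ is not enclosed, take $\nu,\mu$ from Proposition~\ref{prop-examples} below, and a disk $|z-z_0|\leq r$ disjoint from $\Omega$. Then $Ap=\nu(p)(z-z_0)+r\mu(p)$ is a preserver of rank two.
\end{pf}

In particular this determines $\mathscr{S}(\Omega)$ when the zero-free set $\Omega$ is a line, a segment, a circle, a strip, a sector of opening less than $\pi$, or the set of integers.

\subsection{Non-vanishing functionals\label{sec-functionals}}

\begin{thm}\label{thm-GKZ}
Suppose that $\Omega$ is not dense in $\complex$. Then $\Omega$ is enclosed if and only if every linear functional on $\complex[z]$ that is non-zero on $\sss(\Omega)\setminus\{0\}$ is a multiple of evaluation at a point of $\Omega$.
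\end{thm}

\begin{pf}
Let $\Omega$ be enclosed and let $\nu$ be such a functional. Lemma~\ref{lem-pencil}, with $\Delta$ disjoint from $\Omega$, shows that $\nu$ is a multiple of evaluation at some $c$. Since $\nu(z-c)=0$, we have $c\in\Omega$.

If $\Omega$ is not enclosed, take $\nu,\mu$ from Proposition~\ref{prop-examples}. The functionals $\nu+t\mu$ with $|t|<1$ are non-zero on $\sss(\Omega)\setminus\{0\}$. At most two of them are multiples of point evaluations, since evaluations at three distinct points are independent.
\end{pf}

\section{Proof of the structure theorem\label{sec-proof}}

Besides the theorems of Hurwitz and Picard, we use two classical results. By Montel's theorem, a family of analytic functions on a connected open set that omits two fixed complex values, and is bounded at one point, is locally bounded. By Nevanlinna's five-value theorem \cite[Ch.~2]{Ha}, non-constant meromorphic functions $g_0,g_1$ on $\complex$ are equal if the sets $g_0^{-1}(k)$ and $g_1^{-1}(k)$ coincide for five values of $k$.

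As in \cite{GiLa}, and in the original proofs of the Gleason-Kahane-\.Zelazko theorem, the aim is to identify the exponential generating function of the moments. Here the main task is to show that it converges at all. We use (E2) to prove a compactness property (Proposition~\ref{prop-compact}). With (E1), this lets us pass to limits along stable polynomials that approximate exponentials. The study of such approximations through the asymptotic directions of the zeros is classical; see Korevaar \cite{Ko}.

Throughout, $K=\complex\setminus\Omega_1$ and $\sss=\sss(\Omega_1)$, and $\Lambda$ is formed from $\Omega_1$. We write $\lc(p)$ for the leading coefficient of $p$ and $\sigma(p)$ for the sum of its zeros. Zeros are counted with multiplicity. We begin with the counterexamples.

\begin{prop}\label{prop-examples}
If $\Omega_1$ is not enclosed, there are linearly independent functionals $\nu,\mu$ such that $\nu(p)\neq0$ and $|\mu(p)|\leq|\nu(p)|$ for all non-zero $p\in\sss$.
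\end{prop}

\begin{pf}
If (E1) fails, there are points $a,b$ with $|b-k|<|a-k|$ for all $k\in K$ and $a\neq b$. Take $\nu(p)=p(a)$ and $\mu(p)=p(b)$.

Suppose that (E2) fails. Let $M(p)=|\lc(p)|\prod\max(1,|k|)$, the product being over the zeros of $p$. If $\deg p\leq n$, the coefficients of $p$ are bounded by $2^nM(p)$. Starting from $\nu(1)=2$, we define $\nu(z^n)>0$ recursively so that
\begin{equation}\label{mahler}
|\nu(p)|\geq(1+2^{-n})M(p)\qquad(p\in\sss,\ \deg p\leq n).
\end{equation}
Then $\mu(p)=p(0)$ has the required properties.

At step $n$, let $\widetilde\nu$ extend the part of $\nu$ already defined, with $\widetilde\nu(z^n)=0$. There is $C_n$ with $|\widetilde\nu(p)|\leq C_nM(p)$ whenever $\deg p\leq n$. For a large $y>0$, choose $x\geq0$ with $\dist(x,n\Lambda)\geq y$ and put $\nu(z^n)=e^x$. Let $p\in\sss$ have degree $n$ and $M(p)=1$, so that $|\lc(p)|=e^{-\lambda}$ with $\lambda\in n\Lambda$.

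If $\lambda\leq x-y$, then $|\nu(p)|\geq e^y-C_n$. Otherwise $\lambda\geq x+y$, and $p$ has a zero $k$ with $|k|\geq e^{y/n}$. Writing $p=(1-z/k)q$, we have $M(q)=1$ and
\[
|\nu(p)-\nu(q)|\leq|\widetilde\nu(zq)|/|k|+e^{x-\lambda}\leq C_ne^{-y/n}+e^{-y}.
\]
In both cases (\ref{mahler}) follows if $y$ is large enough.
\end{pf}

The map $(Ap)(t)=\nu(p)+t\mu(p)$ proves the last assertion of Theorem~\ref{thm-Structure}. \emph{From now on $\Omega_1$ is enclosed.}

Let $\Theta$ be the compact set of limit points of $k/|k|$ as $k\rightarrow\infty$ in $K$. By (E1), $\Theta$ lies in no open semicircle. If two points of $\Theta$ have non-real ratio, put $\field=\complex$. Otherwise $\Theta$ is an antipodal pair; we then rotate $\Omega_1$ so that $\Theta=\{1,-1\}$, and put $\field=\real$. Let $\sss_\field$ consist of $0$ and the $p\in\sss$ with $\lc(p)\in\field$. An \emph{escaping sequence} is a sequence of monic members of $\sss$, of one fixed positive degree, all of whose zeros tend to $\infty$.

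The next four propositions supply the stable polynomials that we need.

\begin{prop}\label{prop-Pi}
There are constants $n,C$ and, for all sufficiently large $x$, monic polynomials $\Pi_x\in\sss$ of degree $n$ with
\[
\bigl|\log|\Pi_x(0)|-x\bigr|\leq C,
\]
whose zeros lie outside $\ddd$ and all tend to $\infty$ with $x$.
\end{prop}

\begin{pf}
Let $m\geq1$ be minimal such that, for some $C$, every $x\geq0$ is within $C$ of a point of $m\Lambda$. Fix $\rho>0$ and $\lambda\in\Lambda$ with $\lambda>\rho$. By minimality there is an interval $I\subset[0,\infty)$, of half-length $C+m\lambda$ and centre $y$, whose distance from $(m-1)\Lambda$ exceeds $C+\rho$. (Here $0\Lambda=\{0\}$.) Each point of $I$ is within $C$ of a sum of $m$ elements of $\Lambda$, and these necessarily all exceed $\rho$.

Given $x\geq y$, approximate $x-y$ within $C$ by a sum of $m$ elements of $\Lambda$, and replace each term not exceeding $\rho$ by $\lambda$. The new sum $x'$ satisfies $x-x'\in I$. Hence $x$ is within $C$ of a sum of $2m$ elements of $\Lambda$ that exceed $\rho$. Since $C$ does not depend on $\rho$, we may take $n=2m$ and let $\rho$ tend to infinity slowly with $x$.
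\end{pf}

\begin{prop}\label{prop-tune}
There are $N\geq1$ and $\kappa\in(0,1)$ with the following property. Let $m\geq N$, let $\zeta\in\field\setminus\{0\}$, and let $\beta_s\rightarrow+\infty$. Then, along a subsequence, there are $R_s\in\sss_\field$ of degree $m$ such that $R_s\rightarrow1$ and
\[
\beta_s\lc(R_s)\rightarrow\gamma\in\field,\qquad|\gamma-\zeta|\leq\kappa|\zeta|.
\]
\end{prop}

\begin{pf}
Let $G\subset\field$ be the set of finite non-zero limits of $Q_s(0)/\widetilde Q_s(0)$, where $Q_s,\widetilde Q_s$ are escaping sequences of equal degree. Put $H=(0,\infty)$ if $\field=\real$, and $H=\real\setminus\{0\}$ if $\field=\complex$. We claim that $G\not\subset H$.

Suppose that $G\subset H$. Choose $k_s,\widetilde k_s\rightarrow\infty$ in $K$, with limiting directions $\theta,\widetilde\theta$ such that $\theta/\widetilde\theta\notin H$. Put $y_s=\log|k_s/\widetilde k_s|$. For fixed $s$, all limit points of $\Pi_x(0)/\Pi_{x+y_s}(0)$ as $x\rightarrow\infty$ lie in $G$. So for some $x_s\geq s+|y_s|$ the argument of this ratio is within $1/s$ of that of a point of $H$. For the escaping sequences
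\[
Q_s=(z-k_s)\Pi_{x_s},\qquad\widetilde Q_s=(z-\widetilde k_s)\Pi_{x_s+y_s},
\]
the modulus of $Q_s(0)/\widetilde Q_s(0)$ lies in $[e^{-2C},e^{2C}]$. A limit point of this ratio belongs both to $G$ and to $(\theta/\widetilde\theta)H$, a contradiction.

Fix $g\in G\setminus H$, represented by sequences $Q_s,\widetilde Q_s$ of degree $l$. There is $r$ such that for every $\xi\in\field\setminus\{0\}$, one of $\xi,\xi g,\ldots,\xi g^r$ has argument in $[-2\pi/5,2\pi/5]$. Put $N=rl+n$, and fix $c>0$ with $ce^C|g|^j\leq1/2$ for $0\leq j\leq r$.

Given $m,\zeta$ and $\beta_s$, take $k_s\rightarrow\infty$ in $K$ and set
\[
W_{j,s}=(z-k_s)^{m-N}Q_s^{r-j}\widetilde Q_s^{j}\qquad(0\leq j\leq r).
\]
By repeating terms of the sequence $(k_s,Q_s,\widetilde Q_s)$ we arrange that $W_{0,s}(0)=o(\beta_s)$. Define $x_s\rightarrow\infty$ by $\beta_s=c|\zeta W_{0,s}(0)|e^{x_s}$. Along a subsequence,
\[
\frac{\beta_s}{\zeta W_{j,s}(0)\Pi_{x_s}(0)}\rightarrow\xi g^j\qquad(0\leq j\leq r),
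\]
where $\xi\in\field$ and $ce^{-C}\leq|\xi|\leq ce^C$. Choose $j$ so that $v=\xi g^j$ has $|\arg v|\leq2\pi/5$. Since $|v|\leq1/2$, we have $|v-1|^2\leq1-|v|/10\leq\kappa^2$, where $\kappa<1$ depends only on $c,C,g,r$. Let $R_s$ be $W_{j,s}\Pi_{x_s}$ divided by its value at $0$ if $\field=\complex$, and by the real part of that value if $\field=\real$. In the latter case the value and its real part have ratio tending to $1$. The conclusion holds with $\gamma=\zeta v$.
\end{pf}

\begin{prop}\label{prop-imaginary}
There are escaping sequences $Q_{0,s},Q_{1,s}$ such that $|Q_{0,s}(0)/Q_{1,s}(0)|$ is bounded away from $0$ and $\infty$, while
\[
\bigl|\im\sigma(Q_{0,s})-\im\sigma(Q_{1,s})\bigr|\rightarrow\infty.
\]
\end{prop}

\begin{pf}
Suppose not, and put $h(x)=\im\sigma(\Pi_x)$. This function is bounded on bounded intervals. Comparing $(z-k)\Pi_x$ with $\Pi_{x+\log|k|}$, we find $M>0$ such that
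\[
\bigl|h(x+\log|k|)-h(x)-\im k\bigr|\leq M\qquad(x\geq M,\ k\in K,\ |k|\geq M).
\]
By (E1), some $k\in K$ has $\im k\geq M+1$. Iterating the inequality gives $h(x)\rightarrow+\infty$. But some $k\in K$ has $\im k\leq-M-1$, which gives $h(x)\rightarrow-\infty$.
\end{pf}

For $B\in\sss$ with $B(0)=1$, let $\ell(B)$ be the sum of $1/|k|$ over the zeros of $B$. Note that $|B'(0)|\leq\ell(B)$.

\begin{prop}\label{prop-blocks}
There are unimodular numbers $w_1,\ldots,w_r$, with $0$ interior to their convex hull, and polynomials $B_{j,s}\in\sss$ with $B_{j,s}(0)=1$ and $h_{j,s}=|B_{j,s}'(0)|>0$, such that as $s\rightarrow\infty$,
\[
B_{j,s}'(0)/h_{j,s}\rightarrow w_j,\qquad\ell(B_{j,s})^2/h_{j,s}\rightarrow0.
\]
In particular $\ell(B_{j,s})\rightarrow0$ and $h_{j,s}\rightarrow0$.
\end{prop}

\begin{pf}
Call a unimodular number accessible if it arises from such a sequence. It suffices to show that the accessible numbers lie in no closed semicircle. The argument uses only (E1), so by rotation it is enough to find one with negative imaginary part.

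The polynomials $1-z/k$ show that $-\overline\theta$ is accessible for each $\theta\in\Theta$. We may thus assume that $\Theta$ lies in the closed upper semicircle, which forces $\pm1\in\Theta$. Every real number is then a limit of numbers $m/\widetilde k$, with $m\geq0$ an integer and $\widetilde k\in K$. By (E1) we can let $\im k\rightarrow-\infty$ with $k\in K$. For each such $k$ choose $m,\widetilde k$ with $|m/\widetilde k+\re(1/k)|\leq|k|^{-2}$. Then $B=(1-z/k)(1-z/\widetilde k)^m$ satisfies
\[
B'(0)=\frac{i\im k+O(1)}{|k|^2},\qquad\ell(B)\leq\frac3{|k|},
\]
so $-i$ is accessible.
\end{pf}

We now turn to operators. Write $U=\Omega_2$, and let $\zzz\subset\an(U)$ consist of $0$ and the zero-free functions. By Hurwitz's theorem $\zzz$ is closed under locally uniform convergence. In the rest of this section a \emph{preserver} is a linear map $A:\complex[z]\rightarrow\an(U)$ with $A(\sss)\subset\zzz$. Fix distinct points $t_0,t_1\in U$. The \emph{trace} of a preserver $A$ is the map
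\[
T:\complex[z]\rightarrow\complex^2,\qquad Tf=\bigl((Af)(t_0),(Af)(t_1)\bigr).
\]
The two components of a trace vanish at the same members of $\sss$. For any linear $T:\complex[z]\rightarrow\complex^2$ and any polynomial $p$, write
\[
T_pf=T(pf),\qquad\|T\|_d=\max_{0\leq j\leq d}|Tz^j|.
\]
If $T$ is a trace and $p\in\sss$, then $T_p$ is a trace.

\begin{prop}\label{prop-normal}
Let $A_s$ be preservers such that $(A_sf)(t_0)$ converges to a limit $\nu(f)$ whenever $\deg f\leq d$. Suppose that $(A_sq_0)$ is locally bounded for some $q_0\in\sss$ with $\deg q_0\leq d$ and $\nu(q_0)\neq0$. Then $(A_sf)$ is locally bounded whenever $\deg f\leq d$.
\end{prop}

\begin{pf}
We may assume $d\geq1$. Let $W$ be the space of $f$ of degree at most $d$ for which $(A_sf)$ is locally bounded. Call a $d$-tuple $(y_1,\ldots,y_d)$ of members of $\sss$ of degree at most one \emph{good} if its product lies in $W\setminus\ker\nu$. Factoring $q_0$ gives a good tuple.

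Given a good tuple and an index $j$, let $q$ be the product of the entries other than $y_j$. Let $y$ have degree at most one and be independent of $y_j$. As $K$ is infinite, $y-cy_j\in\sss$ for at least two values of $c$. For large $s$, the function $A_s(qy)/A_s(qy_j)$ is analytic, and either omits both values or is constant. It is bounded at $t_0$, so $qy\in W$ by Montel's theorem. Thus the tuple remains good when $y_j$ is replaced by $z-k$, for all but at most one $k\in K$.

Replace $y_1$ in two such ways, then replace $y_2$ in two ways in each resulting tuple, and so on. The products of the $2^d$ good tuples obtained span all polynomials of degree at most $d$.
\end{pf}

Suppose that $T_s$ is the trace of $A_s$, that $q_0\in\sss$, and that $T_sq_0$ converges to a vector with both entries non-zero. For large $s$ choose exponentials of affine functions $\chi_s$, converging to a zero-free function, with $(\chi_s(t_0),\chi_s(t_1))=T_sq_0$. Multiplying $A_s$ by $\chi_s/A_sq_0$ gives preservers with the same traces and with $A_sq_0=\chi_s$. We call these preservers \emph{normalized}.

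\begin{prop}\label{prop-closed}
If a pointwise limit of a sequence of traces has rank two, it is a trace.
\end{prop}

\begin{pf}
Let $T$ be the limit. For large $m$, both components of $T((z-k)^m)$ are non-zero polynomials in $k$. So both entries of $Tq_0$ are non-zero for some $q_0\in\sss$. Normalize the preservers. By Proposition~\ref{prop-normal} and a diagonal argument, a subsequence converges locally uniformly on every polynomial. The limit is a preserver with trace $T$.
\end{pf}

The next definition describes what happens when one moment becomes large while the earlier ones do not. Let $L:\complex[z]\rightarrow E$ be an $\field$-linear map into a finite-dimensional normed space over $\field$. A \emph{spike} of order $d$ for $L$ is a sequence $p_s\in\sss_\field$ such that
\[
L(p_sf)\rightarrow L^\flat f\quad(\deg f<d),\qquad\beta_s=|L(p_sz^d)|\rightarrow\infty,\qquad L(p_sz^d)/\beta_s\rightarrow v^\flat.
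\]
We call $L^\flat$ its limit and $v^\flat$ its direction. We say that $L$ \emph{has spikes near} a map $\widetilde L$ if it has a sequence of spikes whose orders tend to infinity and whose limits converge pointwise to $\widetilde L$.

\begin{prop}\label{prop-line}
Suppose that $L$ has spikes near $\omega L$, where $\omega$ is a linear isometry of $E$. Let $X$ be the closure of $L(\sss_\field)$. Then $\omega X=X$, and $X+\field v=X$ for some unit vector $v$.
\end{prop}

\begin{pf}
Consider one spike, of order $d$. Let $q\in\sss_\field$ be non-zero with $\deg q\leq d-N$, and let $\zeta\in\field\setminus\{0\}$. Apply Proposition~\ref{prop-tune} with $m=d-\deg q$ and with $\zeta/\lc(q)$ in place of $\zeta$. This gives $R_s\in\sss_\field$ with
\begin{equation}\label{tuned}
R_sq=\frac{\gamma_s}{\beta_s}z^d+f_s,\qquad\deg f_s<d,\quad f_s\rightarrow q,
\end{equation}
where $\gamma_s\rightarrow\gamma$ in $\field$ and $|\gamma-\zeta|\leq\kappa|\zeta|$. Consequently
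\[
L^\flat q+\gamma v^\flat=\lim L(p_sR_sq)\in X.
\]
Now pass through a subsequence of the spikes whose directions converge, say to $v$. By compactness, for every $x\in X$ and $\zeta\in\field\setminus\{0\}$ there is $\gamma\in\field$ with
\begin{equation}\label{step}
|\gamma-\zeta|\leq\kappa|\zeta|,\qquad\omega x+\gamma v\in X.
\end{equation}
Letting $\zeta\rightarrow0$ gives $\omega X\subset X$. Since $\omega^{-1}$ is a limit of positive powers of $\omega$, we have $\omega X=X$. So (\ref{step}) also holds with $x$ in place of $\omega x$.

For $x\in X$, the set $\{\tau\in\field:x+\tau v\in X\}$ is closed and non-empty. From any of its points we can reduce the distance to any given point of $\field$ by the factor $\kappa$, while remaining in the set. It is therefore all of $\field$.
\end{pf}

\begin{prop}\label{prop-harnack}
Suppose that a trace $T=(\nu_0,\nu_1)$ of rank two has spikes near $\omega T$, where $\omega\in\complex$ and $|\omega|=1$. Then there is $C_0$ with $|\nu_1(q)|\leq C_0|\nu_0(q)|$ for all $q\in\sss$.
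\end{prop}

\begin{pf}
Fix a monic $q_0\in\sss$ with $Tq_0\neq0$; both entries of $Tq_0$ are then non-zero. Consider a spike $(p_s)$ of order $d>N+\deg q_0$ whose limit has both entries non-zero at $q_0$. Let $A_s$ be normalized preservers with traces $T_{p_s}$. By Proposition~\ref{prop-normal} we may assume that $A_sf$ converges locally uniformly, to $A^\flat f$ say, whenever $\deg f<d$.

Put $b_s=A_sz^d/\beta_s$. Take $R_s$ from Proposition~\ref{prop-tune} with $m=N$ and $\zeta=1$. Proposition~\ref{prop-normal} applies to the preservers $f\mapsto A_s(R_sf)$ in degrees up to $d-N$. Hence
\[
A_s(R_sz^{d-N})=\beta_s\lc(R_s)b_s+A^\flat z^{d-N}+o(1)
\]
is locally bounded. So along a subsequence $b_s$ converges locally uniformly to a function $b$. For $k\in K$ we have $b=\lim A_s((z-k)^d)/\beta_s\in\zzz$. Since $(b(t_0),b(t_1))$ is a unit vector, $b$ is zero-free.

Let $q\in\sss$ be monic with $\deg q\leq d-N$ and $A^\flat q\neq0$, so that $A^\flat q$ is zero-free. Use (\ref{tuned}) with $\zeta=|(A^\flat q)(t_0)/b(t_0)|$. It gives $A^\flat q+\gamma b\in\zzz$. Thus $u=-A^\flat q/(\gamma b)$ either omits $0$ and $1$ or is identically $1$, and
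\[
1/2\leq|u(t_0)|\leq1/(1-\kappa).
\]
By Montel's theorem, applied to $u$ and $1/u$, we have $C_1^{-1}\leq|u(t_1)/u(t_0)|\leq C_1$, where $C_1$ depends only on $\kappa,U,t_0,t_1$. Comparing these bounds for $q$ and $q_0$ eliminates $b$:
\[
|(A^\flat q)(t_1)\,(A^\flat q_0)(t_0)|\leq C_1^2\,|(A^\flat q)(t_0)\,(A^\flat q_0)(t_1)|.
\]
This also holds if $A^\flat q=0$. Passing to the limit through the spikes gives $|\nu_1(q)\nu_0(q_0)|\leq C_1^2|\nu_0(q)\nu_1(q_0)|$ for every monic $q\in\sss$.
\end{pf}

Together, the last two propositions rule out spikes. The case $\field=\real$ needs a second round of the argument. This is because any two real functionals give a preserver of real-rooted polynomials (compare \cite{BoBr}), and we must exclude similar behaviour when $K$ is nearly real.

\begin{prop}\label{prop-compact}
Let $T$ be a trace of rank two. There are $D$ and $\varepsilon>0$ such that the set
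\[
\bigl\{T_p\;:\;p\in\sss,\ \|T_p-T\|_D<\varepsilon\bigr\}
\]
is bounded in every seminorm $\|\cdot\|_d$.
\end{prop}

\begin{pf}
Suppose not. For each $D\geq1$ take $\varepsilon=1/D$, and let $d>D$ be the least index for which the set is unbounded. Choose members $T_{p_s}$ with $|T(p_sz^d)|\rightarrow\infty$. Multiply each $p_s$ by a unimodular constant to make its leading coefficient positive. A subsequence is then a spike whose limit is within $1/D$ of $\omega_DT$ in $\|\cdot\|_D$, for some unimodular $\omega_D$. Hence $T$ has spikes near $\omega T$ for some unimodular $\omega$.

Apply Proposition~\ref{prop-line} to $T$, obtaining $X\subset\complex^2$ and $v=(v_0,v_1)\in X$. By Proposition~\ref{prop-harnack}, $|x_1|\leq C_0|x_0|$ on $X$, so $v_0\neq0$. In the coordinates
\[
\eta(x)=x_0/v_0,\qquad\mu(x)=x_1-v_1\eta(x),
\]
we have $\eta(v)=1$, $\mu(v)=0$, and $|\mu|\leq C_2|\eta|$ on $X$ for some $C_2$.

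If $\field=\complex$ or $\omega\notin\real$, then $X+\complex v=X$. For $x\in X$ the point $x-\eta(x)v$ then lies in $X$, so $\mu(x)=0$. Since $\sss_\field$ spans $\complex[z]$ over $\complex$, this contradicts the rank of $T$.

We may therefore assume that $\field=\real$ and, changing the signs of the spikes if necessary, that $\omega=1$. Translation along $\real v$ gives
\begin{equation}\label{cone}
|\mu|\leq C_2|\im\eta|\quad\mbox{ on }X.
\end{equation}
The real-linear map $\pi=(\im\eta,\mu):\complex^2\rightarrow\real\times\complex$ has kernel $\real v$. We claim that $L=\pi T$ has spikes near $L$. It suffices to convert each spike $(p_s)$ for $T$, of large order $d$ and limit $T^\flat$, into a spike for $L$ of order $d-O(1)$ whose limit is a restriction of $\pi T^\flat$.

If the direction of $(p_s)$ is not in $\real v$, the same sequence serves. Suppose that the direction is $\pm v$, and put $c=d-N$. Take $Q_{0,s},Q_{1,s}$ from Proposition~\ref{prop-imaginary}, of degrees $m_0,m_1$, and set
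\[
a_s=|Q_{0,s}(0)|,\qquad J_s=|\im\sigma(Q_{0,s})-\im\sigma(Q_{1,s})|,\qquad\lambda_s=a_s/\sqrt{J_s}.
\]
For any fixed $\lambda>0$, Proposition~\ref{prop-tune} with $m=N$ and $\zeta=\lambda$ gives
\[
T(p_sR_sf)\rightarrow T^\flat f\quad(\deg f<c),\qquad T(p_sR_sz^c)\rightarrow T^\flat z^c\pm\gamma v,
\]
where $(1-\kappa)\lambda\leq\gamma\leq2\lambda$. For each of the values $\lambda_s$, select a sufficiently late term of the corresponding sequence. We obtain $P_s\in\sss_\real$ and real $\gamma_s$, with $(1-\kappa)\lambda_s\leq|\gamma_s|\leq2\lambda_s$, such that
\[
T(P_sf)\rightarrow T^\flat f\quad(\deg f<c),\qquad T(P_sz^c)=\gamma_sv+O(1).
\]
For $j=0,1$ put $d_j=c+1-m_j$ and
\[
p_{j,s}=P_sQ_{j,s}/\re Q_{j,s}(0)\in\sss_\real.
\]
Here $|\re Q_{j,s}(0)|$ is comparable to $a_s$. If $\deg f<d_j$, then $Q_{j,s}f/\re Q_{j,s}(0)$ has degree at most $c$ and tends to $f$, and its coefficient of $z^c$ is $O(1/a_s)$. Since $\gamma_s/a_s\rightarrow0$, it follows that $L(p_{j,s}f)\rightarrow\pi T^\flat f$. Moreover, all coefficients of $Q_{j,s}$ are $O(a_s)$, so
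\[
L(P_sQ_{j,s}z^{d_j})=L(P_sz^{c+1})-\bigl(\gamma_s\im\sigma(Q_{j,s}),0\bigr)+O(a_s).
\]
The first term on the right does not depend on $j$, and $|\gamma_s|J_s/a_s\rightarrow\infty$. Hence $L(p_{j,s}z^{d_j})$ is unbounded for at least one $j$. A subsequence of $(p_{j,s})$ is the required spike, which proves the claim.

By Proposition~\ref{prop-line}, the closure $Y$ of $L(\sss_\real)$ satisfies $Y+\real\widetilde v=Y$ for some $\widetilde v\neq0$. By (\ref{cone}), the only point of $Y$ with first coordinate zero is $0$. As $\widetilde v\in Y$, it follows that $Y=\real\widetilde v$. So for each monic $q\in\sss$, the numbers
\[
\mu T((z-k)q)=\mu T(zq)-k\,\mu T(q)\qquad(k\in K)
\]
lie on a line. By (E1), $K$ does not lie on a line, so $\mu T(q)=0$. Again this contradicts the rank of $T$.
\end{pf}

Following \cite{GiLa}, define the characteristic function of a linear map $T:\complex[z]\rightarrow\complex^2$ by
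\[
F_T(w)=\sum_{j=0}^\infty(Tz^j)\frac{w^j}{j!}.
\]
Let $\partial=d/dw$. For $w$ in the disk of convergence, define $T^w:\complex[z]\rightarrow\complex^2$ by $T^wf=(f(\partial)F_T)(w)$. Then $F_{T_p}=p(\partial)F_T$, and $F_{T^a}$ is the Taylor series of $F_T(a+w)$.

\begin{prop}\label{prop-entire}
If $T$ is a trace of rank two, then $F_T$ is entire, and $T^w$ is a trace for all sufficiently small $w$.
\end{prop}

\begin{pf}
Let $\mathcal{O}$ be the closure of $\{T_p:p\in\sss\}$ under pointwise convergence. It is invariant under $V\mapsto V_p$ for $p\in\sss$. With $D,\varepsilon$ as in Proposition~\ref{prop-compact}, put
\[
\bbb_a=\{V\in\mathcal{O}:\|V-T\|_D<a\}.
\]
There are constants $M_d>0$ with $\|V\|_d\leq M_d$ on $\bbb_\varepsilon$. After increasing $D$ and decreasing $\varepsilon$, every member of $\bbb_\varepsilon$ has rank two, and so is a trace by Proposition~\ref{prop-closed}.

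Let $V\in\bbb_{3\varepsilon/4}$, and let $B\in\sss$ satisfy $B(0)=1$ and $M_{D+1}\ell(B)<\varepsilon/4$. Apply the factors of $B$ one at a time, using $V_{1-z/k}=V-V_z/k$. By induction all the intermediate maps lie in $\bbb_\varepsilon$, and they are within $M_{d+1}\ell(B)$ of $V$ in each seminorm $\|\cdot\|_d$. Summing the increments gives
\begin{equation}\label{euler}
\|V_B-V-B'(0)V_z\|_d\leq M_{d+2}\,\ell(B)^2.
\end{equation}

\emph{Convergence near the origin.} With the notation of Proposition~\ref{prop-blocks}, define for $x\in[0,\infty)^r$
\[
P_{s,x}=\prod_{j=1}^rB_{j,s}^{\lfloor x_j/h_{j,s}\rfloor},\qquad w(x)=\sum_{j=1}^rx_jw_j.
\]
Fix $\delta>0$ with $2r\delta M_{D+1}<\varepsilon/4$, and let $V\in\bbb_{\varepsilon/2}$. For large $s$, (\ref{euler}) shows that a factor $B_{j,s}$ moves a point of $\bbb_{3\varepsilon/4}$ by at most $2M_{D+1}h_{j,s}$ in $\|\cdot\|_D$. Hence $u_s(x)=V_{P_{s,x}}$ lies in $\bbb_{3\varepsilon/4}$ for all $x\in[0,\delta]^r$. Also by (\ref{euler}), for each $d$ we have, uniformly on this cube,
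\[
\|u_s(x)-u_s(y)\|_d\leq M_{d+1}\sum_j|x_j-y_j|+o(1).
\]
By the Arzel\`a-Ascoli argument, a subsequence converges uniformly in every seminorm to a continuous map $u:[0,\delta]^r\rightarrow\bbb_\varepsilon$ with $u(0)=V$. Summing (\ref{euler}) along the $j$th coordinate gives Riemann sums, with total error $O(\ell(B_{j,s})^2/h_{j,s})\rightarrow0$. So for each polynomial $f$, the function $u(x)f$ is continuously differentiable on the cube, with
\[
\frac{\partial}{\partial x_j}\,u(x)f=w_j\,u(x)(zf).
\]
It is therefore constant on the convex fibres of $x\mapsto w(x)$, and we may write $u(x)f=G_f(w(x))$. On the image of the open cube, $G_f$ is analytic with $G_f'=G_{zf}$. Since $0$ is interior to the convex hull of the $w_j$, that image contains a disk $|w|<\rho$, where $\rho$ does not depend on $V$. As $G_f(0)=Vf$, the Taylor series of $G_1$ is $F_V$.

Thus for $V\in\bbb_{\varepsilon/2}$ and $|w|<\rho$, the series $F_V(w)$ converges and $V^w\in\bbb_\varepsilon$. In particular $T^w$ is a trace for $|w|<\rho$. Taylor's formula also gives
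\begin{equation}\label{taylor}
\|V^w-V-wV_z\|_D\leq M_{D+2}|w|^2.
\end{equation}

\emph{Continuation to the plane.} For $V\in\bbb_{\varepsilon/4}$ and $\ell(B)$ sufficiently small, put $V[B]=(V_B)^{-B'(0)}$. The first-order terms in (\ref{euler}) and (\ref{taylor}) cancel, so for a constant $C_3$ independent of $V$ and $B$,
\begin{equation}\label{loop}
\|V[B]-V\|_D\leq C_3\,\ell(B)^2,\qquad F_{V[B]}(w)=\bigl(B(\partial)F_V\bigr)(w-B'(0)).
\end{equation}

Given $a\in\complex$, write $-a=w(x)$ with $x\in[0,\infty)^r$, and choose an integer $J$ with $\sum_jx_j<J\rho/4$. List the factors $B_{j,s}$ of $P_{s,x/J}$ with multiplicity, and repeat the list $J$ times to obtain $B_1,\ldots,B_m$. As $s\rightarrow\infty$ we have $\sum_l\ell(B_l)^2\rightarrow0$. So for large $s$ the maps
\[
V^{(0)}=T,\qquad V^{(l)}=V^{(l-1)}[B_l]\quad(1\leq l\leq m)
\]
all lie in $\bbb_{\varepsilon/4}$. Put $c_l=-B_1'(0)-\cdots-B_l'(0)$, with $c_0=0$. The function
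\[
H_l(w)=\bigl((B_{l+1}\cdots B_m)(\partial)F_{V^{(l)}}\bigr)(w-c_l)
\]
is analytic on the disk $|w-c_l|<\rho$. By (\ref{loop}), consecutive functions $H_l$ agree where their disks overlap. For large $s$, the disks belonging to the $j$th repetition of the list, including the disk at which it starts, all contain the segment from $(j-1)a/J$ to $ja/J$. Hence $H_0$ continues analytically along $[0,a]$.

Now $F_T$ solves $(B_1\cdots B_m)(\partial)F_T=H_0$, a linear differential equation with constant coefficients. So $F_T$ also continues along $[0,a]$. As $a$ was arbitrary, $F_T$ is entire.
\end{pf}

We have no estimate for the growth of $F_T$, so the five-value theorem takes the place that Hadamard's theorem has in \cite{GiLa}.

\begin{prop}\label{prop-evaluation}
Both components of a trace of rank two are multiples of point evaluations.
\end{prop}

\begin{pf}
Write $F_T=(F_0,F_1)$. These entire functions are linearly independent, so every $T^w$ has rank two. The set of $w$ for which $T^w$ is a trace contains $0$. It is closed by Proposition~\ref{prop-closed}, and open by Proposition~\ref{prop-entire} applied to $T^w$. Thus every $T^w$ is a trace.

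Evaluating $T^w$ at $1$ and at $z-k$, we find that $F_0$ and $F_1$ have the same zero set, and so do $F_0'-kF_0$ and $F_1'-kF_1$ for each $k\in K$. Hence the meromorphic functions $g_j=F_j'/F_j$ satisfy $g_0^{-1}(k)=g_1^{-1}(k)$ for all $k$ in the infinite set $K$. They are distinct, since $F_0,F_1$ are independent. By the five-value theorem one of them is constant. The other then omits infinitely many values, and is constant by Picard's theorem. So $F_j(w)=F_j(0)e^{g_jw}$, and the $j$th component of $T$ is $f\mapsto F_j(0)f(g_j)$.
\end{pf}

We can now complete the proof of Theorem~\ref{thm-Structure}. Maps of the two listed forms clearly satisfy (\ref{preserve}). Conversely, let $A$ satisfy (\ref{preserve}). Since $\sss$ spans $\complex[z]$, a map of rank at most one has the first form.

Suppose that $A$ has rank at least two. The functionals $f\mapsto(Af)(t)$, for $t\in U$, are all non-zero, and they are not all proportional. So for each $t_0\in U$ there is $t_1\in U$ giving a trace of rank two. By Proposition~\ref{prop-evaluation}, $\psi=A1$ is zero-free on $U$, and with $\varphi=Az/\psi$ we have
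\[
Az^n=\psi\varphi^n\qquad(n\geq0)
\]
on $U$. These identities extend to $\ddd$ as identities of meromorphic functions. Their left sides are analytic for all $n$, so $\varphi$ has no poles. Because of the rank, $\varphi$ is non-constant. For $k\in K$, the function $A(z-k)=\psi(\varphi-k)$ is then non-zero, and hence zero-free on $U$. Thus $\varphi(\Omega_2)\subset\Omega_1$, and $A=M_\psi C_\varphi$ has the second form.

\section{Conclusions\label{sec-conclusions}}

Theorem~\ref{thm-Structure} decides, for every subset of the plane, whether the structure theorem holds. There are exactly two obstructions, and each already appears in rank two. The first is a half-plane inside $\Omega_1$, as the remark on the Gauss-Lucas theorem in \cite[\S4]{GiLa} suggests. The second is lacunarity of the permitted zeros, which allows the moments of a functional to be placed in the gaps between their products.

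For maps from polynomials to polynomials, Theorem~\ref{thm-Self} settles the question of \cite{GiLa} for all non-dense sets. Theorem~\ref{thm-General} also covers dense enclosed sets with non-empty interior. We have not classified the remaining dense sets. For them the answer depends on conditions of a different kind, as one sees already when $K=\complex\setminus\Omega$ has four points.

Suppose first that $a\neq b$ and that $K$ consists of the points where $(z-a)/(z-b)$ takes the values $0$, $\infty$ and $e^{\pm2\pi i/3}$. For stable $p$, the ratio $p(a)/p(b)$, when defined, is $0$, $\infty$ or a cube root of unity. Hence
\[
Ap=p(a)(z-b)-p(b)(z-a)
\]
is a member of $\mathscr{S}(\Omega)$ of rank two.

Suppose instead that $K$ has four points and that no M\"obius transformation other than the identity permutes $\widehat K=K\cup\{\infty\}$. Let $A\in\mathscr{S}(\Omega)$ and $p\in\sss(\Omega)$. If $A(zp)$ and $Ap$ are independent, the rational function $g=A(zp)/Ap$ satisfies $g^{-1}(\widehat K)\subset\widehat K$. It has degree one by the Riemann-Hurwitz formula, so $g(z)=z$. Thus the product of any coefficient of $A(zp)-zAp$ with any $2\times2$ minor of the coefficients of $Ap$ and $A(zp)$ vanishes on $\sss(\Omega)$. This product has degree at most three in each zero of $p$, so it vanishes for all $p$. Therefore either $A(zp)=zAp$ for all $p$, or all the minors vanish identically. In the first case $A$ is a multiplication operator. In the second it has rank at most one, by the observation concerning (\ref{det}).

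For the complement of four points, then, the answer to the polynomial question depends on cross-ratios. A classification of the remaining dense sets would have to account for such coincidences.

\end{document}
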